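\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\zt}{\tilde z}
\newcommand{\yt}{\tilde y}
\newcommand{\vt}{\tilde v}

\begin{document}

\title[Topological recursion for orbifold Hurwitz numbers]
{Topological recursion for orbifold Hurwitz numbers from the cut-and-join equation alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that orbifold Hurwitz numbers obey the Eynard--Orantin recursion on the $r$-Lambert curve, a theorem of Bouchard, Hern\'andez Serrano, Liu and Mulase and of Do, Leigh and Norbury. The proof uses only the cut-and-join equation and residue calculus on the Riemann sphere. It needs no Hodge integrals, no Fock space and no general theorem on topological recursion. Quasi-polynomiality, from which the original proofs start, is obtained as a corollary.
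\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}

The recursion of Eynard and Orantin \cite{EO} builds a family of differentials from a spectral curve, and in many examples their coefficients solve a counting problem. Bouchard and Mari\~no \cite{BM} predicted that the Lambert curve gives the simple Hurwitz numbers, and this was proved in \cite{EMS,MZ}. The extension to orbifold Hurwitz numbers is the main theorem of Bouchard, Hern\'andez Serrano, Liu and Mulase \cite[Theorem~1.7]{BHLM}. It was found independently by Do, Leigh and Norbury \cite{DLN}.

These proofs have two stages. The first shows that the Hurwitz numbers are \emph{quasi-polynomial}. This makes their generating functions rational on the spectral curve, with principal parts that are odd under the local deck transformations. The second stage averages the cut-and-join equation over a deck transformation. The depth lies in the first stage, which rests on the ELSV formula \cite{ELSV} or on its orbifold version by Johnson, Pandharipande and Tseng \cite{JPT}.

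Later work replaced this geometric input by other machinery. Quasi-polynomiality was derived from the semi-infinite wedge formalism in \cite{DKOSS,DLPS,KLS}. For double Hurwitz numbers, the second stage was carried out in \cite{DK} and the first, again in the wedge formalism, in \cite{BDKLM}. Far more general theorems follow from closed formulas for the correlators of hypergeometric tau functions, combined either with an analysis of their poles \cite{BDKS} or with the $x$--$y$ swap theorem \cite{ABDKS1,ABDKS2}. Related weighted counts have been treated through integrable systems \cite{ACEH} and $\mathcal W$-algebras \cite{CDO}.

In this paper we remove the first stage. The cut-and-join equation has a unique power series solution, so it suffices to check that the output of the Eynard--Orantin formula solves it. The error is a rational $1$-form on $\bP^1$, and we show that it has no poles. The new step is to evaluate the cut-and-join equation of the \emph{preceding} Euler characteristic at a pair of points exchanged by the deck transformation. One application of the product rule and one contour deformation then show that the error is regular at the critical points. To our knowledge, no earlier proof relies on the cut-and-join equation alone, even for simple Hurwitz numbers.

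\subsection{Main results}

Fix an integer $r\ge1$. The orbifold Hurwitz number $H^{(r)}_{g,n}(\vec\mu)$ counts connected genus $g$ covers of $\bP^1$ with $n$ labeled poles of orders $\vec\mu=(\mu_1,\dots,\mu_n)$, with all zeros of order $r$, and with simple branching elsewhere. The normalization is that of \cite{BHLM} and is recalled in Section~\ref{sect:Hurwitz}. The \emph{$r$-Lambert curve} is
\begin{equation}
x=ze^{-z^r},\qquad y=z^r .
\end{equation}
Writing $x_i=x(z_i)$, we define the free energies and their differentials near the origin by
\begin{equation}
\label{eq:def}
F_{g,n}=\sum_{\vec\mu\in\bZ_+^n}H^{(r)}_{g,n}(\vec\mu)\prod_{i=1}^n x_i^{\mu_i},
\qquad
\omega_{g,n}=d_1\cdots d_nF_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dx_1\,dx_2}{(x_1-x_2)^2}.
\end{equation}
The critical points $p_1,\dots,p_r$ of $x$ are the roots of $1-rz^r$. They are simple, and $s_j$ denotes the deck transformation of $x$ near $p_j$. We call a multidifferential \emph{admissible} if it is rational on $(\bP^1)^n$ with poles only along the divisors $z_i=p_j$.

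\begin{thm}[\cite{BHLM,DLN}]
\label{thm:main}
We have
\begin{equation}
\label{eq:unstable}
\omega_{0,1}=y\,\frac{dx}{x},\qquad \omega_{0,2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation}
For $2g-2+n>0$ the differential $\omega_{g,n}$ is admissible and, with $Z=\{z_2,\dots,z_n\}$,
\begin{multline}
\label{eq:EO}
\omega_{g,n}(z_1,Z)=\sum_{j=1}^r\Res_{z=p_j}K_j(z,z_1)
\Bigg[\omega_{g-1,n+1}\big(z,s_j(z),Z\big)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=Z}}^{\text{no }\omega_{0,1}}
\omega_{g_1,|I|+1}(z,I)\,\omega_{g_2,|J|+1}\big(s_j(z),J\big)\Bigg],
\end{multline}
where
\begin{equation}
K_j(z,z_1)=\frac12\,\frac{\int_z^{s_j(z)}\omega_{0,2}(\,\cdot\,,z_1)}{\omega_{0,1}\big(s_j(z)\big)-\omega_{0,1}(z)} .
\end{equation}
\end{thm}

The case $r=1$ is the Bouchard--Mari\~no conjecture. In \cite{BHLM} the recursion is displayed with $d_1d_2F_{0,2}$ in place of $\omega_{0,2}$. Remark~\ref{rem:convention} shows that the two forms agree.

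The input of the original proofs now becomes a consequence.

\begin{cor}[\cite{JPT,DLPS}]
\label{cor:poly}
For $2g-2+n>0$,
\[
H^{(r)}_{g,n}(\vec\mu)=P(\vec\mu)\prod_{i=1}^n\frac{\mu_i^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!},
\]
where the polynomial $P$ depends only on $r$, $g$, $n$ and $\vec\mu \bmod r$.
\end{cor}

\begin{rem}
Several ingredients are known, although we prove everything we use. The cut-and-join equation goes back to Goulden and Jackson \cite{GJ}. Proposition~\ref{prop:connected} is the differentiated form of \cite[Theorem~1.1]{BHLM} (see also \cite{MZ,DLN}), with the join term absorbed into $\omega_{0,2}$ as in \cite{BKLPS}. Reading \eqref{eq:EO} as a statement on principal parts is an idea of \cite{EMS}, and Lemma~\ref{lem:kernel} is a form of the loop equations of \cite{BEO,BS}. Our contribution is Sections~\ref{sub:Galois}--\ref{sub:proof}. The contour argument there is close in spirit to the fact, proved in \cite{DKPS}, that the linear and quadratic loop equations imply higher ones.
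\end{rem}

\subsection{Outline}

Section~\ref{sect:Hurwitz} recalls the Hurwitz numbers and derives the cut-and-join equation. Section~\ref{sect:Laplace} turns it into a linear differential recursion and proves \eqref{eq:unstable}. Section~\ref{sect:EO} proves the rest of Theorem~\ref{thm:main} and then deduces Corollary~\ref{cor:poly}.

\section{The orbifold Hurwitz numbers}
\label{sect:Hurwitz}

Put $|\mu|=\mu_1+\dots+\mu_n$. The number $H^{(r)}_{g,n}(\vec\mu)$ vanishes unless $r$ divides $|\mu|$, and then the covers have
\[
\ell=2g-2+n+|\mu|/r
\]
simple branch points. Fix a permutation $\sigma\in S_{|\mu|}$ with labeled cycles of lengths $\mu_1,\dots,\mu_n$. In terms of monodromy, the definition reads
\begin{equation}
\label{eq:monodromy}
a_g(\vec\mu):=\mu_1\cdots\mu_n\,H^{(r)}_{g,n}(\vec\mu)=\frac1{\ell!}\,\#\{(\tau_1,\dots,\tau_\ell)\}.
\end{equation}
Here the $\tau_i$ are transpositions, all cycles of $\rho=\sigma\tau_1\cdots\tau_\ell$ have length $r$, and the group $\langle\sigma,\tau_1,\dots,\tau_\ell\rangle$ is transitive. In particular $a_0(r)=1$. Quantities of negative genus are zero.

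If the labeled permutation $\sigma$ is allowed to vary, there are $|\mu|!\,\ell!\,H^{(r)}_{g,n}(\vec\mu)$ tuples. Each is determined by $\rho$, the $\tau_i$ and the labels, so
\[
H^{(r)}_{g,n}(\vec\mu)\le \frac{n!\,|\mu|^{2\ell}}{\ell!\,(|\mu|/r)!}.
\]
For fixed $(g,n)$ this grows at most exponentially in $|\mu|$. Hence $F_{g,n}$ converges near the origin.

\begin{prop}[Cut-and-join equation]
With a hat marking the indices omitted from $\{1,\dots,n\}$,
\begin{multline}
\label{eq:CAJ}
\ell\,a_g(\vec\mu)=\sum_{i<j}\mu_i\mu_j\,a_g\big(\mu_i+\mu_j,\mu_{[\hat i,\hat j]}\big)\\
+\frac12\sum_{i=1}^n\mu_i\sum_{\alpha+\beta=\mu_i}
\Bigg[a_{g-1}\big(\alpha,\beta,\mu_{[\hat i]}\big)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[\hat i]}}a_{g_1}(\alpha,\mu_I)\,a_{g_2}(\beta,\mu_J)\Bigg].
\end{multline}
\end{prop}

\begin{proof}
Both sides vanish if $\ell=0$. Otherwise sort the tuples in \eqref{eq:monodromy} by $\tau_1$, and replace $\sigma$ by $\sigma\tau_1$. There are $\mu_i\mu_j$ transpositions joining the $i$-th and $j$-th cycles. There are $\mu_i$ ordered pairs $(k,k')$ whose transposition cuts the $i$-th cycle into an $\alpha$-cycle through $k$ and a $\beta$-cycle through $k'$, and the factor $\frac12$ forgets the order.

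After a join the remaining tuple is transitive. After a cut it has one orbit or two, which gives the two terms in the bracket. With two orbits, the factorials in \eqref{eq:monodromy} absorb the number of ways to interleave the two lists of transpositions. The genera are given by the Riemann--Hurwitz formula.
\end{proof}

\section{The Laplace transform of the cut-and-join equation}
\label{sect:Laplace}

\subsection{The operators}

Put $u=\log x$ and $v=\frac1r-y$, and define
\[
D=\frac{d}{du}=\frac{z}{1-rz^r}\frac{d}{dz},\qquad Lf=D(vf).
\]
The rational form $du$ has simple zeros at the $p_j$ and no other zeros on $\bP^1$. We have
\begin{equation}
\label{eq:vDv}
v\,Dy=y,\qquad\text{that is,}\qquad v\,Dv=-y .
\end{equation}
The operators $D_i$ and $L_i$ act on $z_i$, and $L_Z$ is the sum of the operators $L$ over a set $Z$ of variables.

\begin{lem}
\label{lem:L}
\begin{enumerate}
\item[(a)] If $f\,du$ is holomorphic at a point of $\bP^1$, then so is $(Lf)\,du$.
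\item[(b)] Let $m\ge0$ and $n\ge1$. If $f\,du_1\cdots du_n$ is holomorphic at the origin and $(m+L_1+\dots+L_n)f=0$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f\,du=\varphi\,dz$, then $vf=z\varphi/r$, so
\begin{equation}
\label{eq:Euler}
(Lf)\,du=\tfrac1r\,d(z\varphi).
\end{equation}
This gives (a), including at $\infty$, where $\varphi=O(z^{-2})$. It also shows that the operator in (b) multiplies $\prod z_i^{k_i-1}dz_i$ by $m+\sum k_i/r$, which is positive when all $k_i\ge1$.
\end{proof}

Let $\Sigma=\bC\setminus\{0,p_1,\dots,p_r\}$. For $a\in\Sigma$ and a function $f(\zeta)$ meromorphic near $a$, set
\begin{equation}
R_af=\Res_{\zeta=a}\frac{f(\zeta)\,du(\zeta)}{\big(u(\zeta)-u(a)\big)^2}.
\end{equation}
This operator always acts on the variable $\zeta$. It extracts the linear coefficient of the Laurent expansion in $u(\zeta)-u(a)$. Therefore
\begin{equation}
\label{eq:R}
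R_af=(Df)(a)\quad\text{if $f$ is holomorphic at $a$},\qquad R_a\,b(\zeta,a)=0,
\end{equation}
where $b$ is the even function of $u_1-u_2$ given by
\[
b(z_1,z_2)=\frac{x_1x_2}{(x_1-x_2)^2}=\frac{1}{4\sinh^2\big((u_1-u_2)/2\big)}.
\]

\subsection{The differential recursion}

We call $2g-2+n$ the \emph{level} of $(g,n)$. Let $f_{g,n}=D_1\cdots D_nF_{g,n}=\sum a_g(\vec\mu)\prod x_i^{\mu_i}$. Define
\[
w_{g,n}=\frac{\omega_{g,n}}{du_1\cdots du_n}\quad\text{for }(g,n)\ne(0,1),\qquad w_{0,1}=0 .
\]
Thus $w_{0,2}=f_{0,2}+b$, and $w_{g,n}=f_{g,n}$ at positive level. These functions are symmetric, and we drop the index $n$ when the arguments are shown. Put
\begin{equation}
Q_g(z,z';Z)=w_{g-1}(z,z',Z)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=Z}}w_{g_1}(z,I)\,w_{g_2}(z',J).
\end{equation}
This is symmetric in $z$ and $z'$. It has no pole along $z=z'$, with the single exception $Q_1(z,z';\emptyset)=w_{0,2}(z,z')$. In that case $Q_1(z,z;\emptyset)$ will mean $f_{0,2}(z,z)$.

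\begin{prop}
\label{prop:connected}
The formulas \eqref{eq:unstable} hold. If $(g,n)$ has level $m\ge0$, then near the origin
\begin{equation}
\label{eq:connected}
\Big(m+\sum_{i=1}^nL_i\Big)w_{g,n}
=\frac12\sum_{i=1}^nD_i\Big[Q_g\big(z_i,z_i;z_{[\hat i]}\big)\Big]
=\sum_{i=1}^nR_{z_i}Q_g\big(\zeta,z_i;z_{[\hat i]}\big).
\end{equation}
\end{prop}

\begin{proof}
Write $b_{ij}=b(z_i,z_j)=D_j\frac{x_j}{x_i-x_j}$. Then
\[
\sum_{\alpha+\beta=\nu}\alpha\beta\,x_i^\alpha x_j^\beta
=D_iD_j\frac{x_jx_i^\nu-x_ix_j^\nu}{x_i-x_j}
=D_i\big(b_{ij}x_i^\nu\big)+D_j\big(b_{ij}x_j^\nu\big).
\]
So multiplying \eqref{eq:CAJ} by $\prod x_i^{\mu_i}$ and summing gives, for every $(g,n)$,
\begin{multline}
\label{eq:LT}
\Big(2g-2+n+\frac1r\sum_iD_i\Big)f_{g,n}=\sum_{i\ne j}D_i\Big[b_{ij}\,f_g\big(z_{[\hat j]}\big)\Big]\\
+\frac12\sum_iD_i\Bigg[f_{g-1}\big(z_i,z_i,z_{[\hat i]}\big)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[\hat i]}}f_{g_1}(z_i,z_I)\,f_{g_2}(z_i,z_J)\Bigg].
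\end{multline}

For $(g,n)=(0,1)$ this says $(\frac1r-f_{0,1})Df_{0,1}=f_{0,1}$, which determines $f_{0,1}$ recursively from its leading term $x^r$. By \eqref{eq:vDv} the solution is $f_{0,1}=y$.

Now let $m\ge0$. The first sum on the right of \eqref{eq:LT} is exactly what is gained by replacing $f_{0,2}$ with $w_{0,2}$ in the products, except that for $(g,n)=(0,3)$ one also gains $\sum_iD_i(b_{ij}b_{ik})$, where $\{i,j,k\}=\{1,2,3\}$. This extra sum is zero, as we see by applying $D_1D_2D_3$ to
\[
\sum_i\frac{x_jx_k}{(x_i-x_j)(x_i-x_k)}=1 .
\]
For $(g,n)=(0,2)$ we may make the same replacement on the left, since $(D_1+D_2)b_{12}=0$. The products containing $f_{0,1}$ now contribute $\sum_iD_i\big(y(z_i)\,w_{g,n}\big)$. Moving them to the left gives the first equality in \eqref{eq:connected}. The second follows from \eqref{eq:R} and the symmetry of $Q_g$.

For $(g,n)=(0,2)$ we have obtained $(L_1+L_2)w_{0,2}=0$. By \eqref{eq:Euler}, the scale-invariant form $dz_1dz_2/(z_1-z_2)^2$, divided by $du_1du_2$, solves the same equation. The difference
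\[
\omega_{0,2}-\frac{dz_1\,dz_2}{(z_1-z_2)^2}=d_1d_2\Big(F_{0,2}+\log\frac{x_1-x_2}{z_1-z_2}\Big)
\]
is holomorphic at the origin, so it vanishes by Lemma~\ref{lem:L}(b).
\end{proof}

We also record the exceptional diagonal value. Let $\epsilon=u_1-u_2$ and $\phi=\frac{d}{dz}\frac{z}{1-rz^r}$. Taylor's formula gives $w_{0,2}=\epsilon^{-2}+\frac16D\phi-\frac1{12}\phi^2+O(\epsilon)$ and $b=\epsilon^{-2}-\frac1{12}+O(\epsilon)$. Hence
\begin{equation}
\label{eq:diag}
f_{0,2}(z,z)=\tfrac1{12}\big(1+2D\phi-\phi^2\big),
\end{equation}
a rational function whose only poles on $\bP^1$ are the $p_j$.

\subsection{The linear form of the recursion}

As usual, the recursion becomes linear for disconnected functions. For a finite set $Z$ of variables put
\begin{equation}
M_m(Z)=\sum\prod_{B}w_{g_B}(B).
\end{equation}
The sum is over all partitions of $Z$ into nonempty blocks $B$ and all genera $g_B\ge0$ with $\sum_B(2g_B-2+|B|)=m$. Since $w_{0,1}=0$, only factors of levels $0,\dots,m$ occur. We have $M_m=0$ for $m<0$, and $M_m(\emptyset)=\delta_{m,0}$. Singling out the blocks that contain $z$ or $z'$ gives two expansions with the same coefficients:
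\begin{equation}
\label{eq:expand}
\begin{aligned}
M_m(z,Z)&=\sum_{g\ge0,\ I\subset Z}w_g(z,I)\,M_{m-2g+1-|I|}(Z\setminus I),\\
M_{m-1}(z,z',Z)&=\sum_{g\ge0,\ I\subset Z}Q_g(z,z';I)\,M_{m-2g+1-|I|}(Z\setminus I).
\end{aligned}
\end{equation}

\begin{prop}
\label{prop:linear}
For $m\ge0$ we have, near the origin,
\begin{equation}
\label{eq:linear}
(m+L_Z)\,M_m(Z)=\sum_{a\in Z}R_aM_{m-1}(\zeta,Z).
\end{equation}
\end{prop}

\begin{proof}
On each product in $M_m(Z)$, write $m+L_Z=\sum_B(2g_B-2+|B|+L_B)$ and apply \eqref{eq:connected} to each block. By the second line of \eqref{eq:expand}, the terms containing a given $R_a$ add up to $R_aM_{m-1}(\zeta,Z)$.
\end{proof}

\section{The Eynard--Orantin recursion}
\label{sect:EO}

Near a critical point $p=p_j$ we write $\zt=s_j(z)$, $\yt=y(\zt)$, $\vt=v(\zt)$ and
\[
\Delta=y-\yt=\vt-v .
\]
The function $\Delta$ has a simple zero at $p$. The involution $z\mapsto\zt$ preserves $u$ and commutes with $D$. It also preserves residues at $p$, so \emph{an odd $1$-form has no residue at $p$}.

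For functions of $z$ and further variables, we write
\[
f\equiv h
\]
if $(f-h)\,du(z)$ is holomorphic at each $z=p_j$ whenever the further variables are distinct points of $\Sigma$. All functions to which we apply this become jointly holomorphic there after multiplication by a power of $z-p_j$. So the relation is preserved by differentiation and contour integration in the further variables. By Lemma~\ref{lem:L}(a), it is also preserved by $L$ acting on $z$.

\subsection{The integration kernel}

\begin{lem}
\label{lem:kernel}
Let $(g,n)$ have level $m>0$, and suppose that the differentials of levels $1,\dots,m-1$ are admissible. Write the right-hand side of \eqref{eq:EO} as $w^*(z_1,Z)\,du_1\cdots du_n$. This differential is admissible, and
\[
w^*(z,Z)\equiv Q_g(z,\zt;Z)/\Delta .
\]
\end{lem}

\begin{proof}
The form $\theta(z)=Q_g(z,\zt;Z)\,du/\Delta$ is odd. By \eqref{eq:unstable}, the contribution of $p$ to $w^*du_1$ is
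\[
\frac12\Res_{z=p}\Big(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\zt}\Big)\theta(z)
=dz_1\Res_{z=p}\frac{\theta(z)}{z_1-z}.
\]
This is the principal part of $\theta(z_1)$ at $p$. It has no simple pole term because $\theta$ is odd, so it is holomorphic at $\infty$. Its coefficients are Laurent coefficients of $\theta$ at $p$, and after multiplication by $du_2\cdots du_n$ these are admissible in $Z$.
\end{proof}

\subsection{The restriction to conjugate points}
\label{sub:Galois}

The next identity moves $L$ past the substitution $z'=\zt$ and the division by $\Delta$. Primed operators act on $z'$.

\begin{lem}
\label{lem:conjugate}
If $f(z,z')$ is holomorphic near the points $(z,\zt)$ with $z\ne p$ close to $p$, then
\[
(1+L)\frac{f(z,\zt)}{\Delta}=\left[\frac{(L+L')f}{\Delta}-D'f\right]_{z'=\zt}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:vDv} we have $vDv-\vt D\vt=-\Delta$. Hence
\[
\Delta^2\,D\frac{v}{\Delta}=\vt Dv-vD\vt=\Delta\,(Dv+D\vt-1),
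\]
and the product rule gives
\[
(1+L)\frac{f(z,\zt)}{\Delta}=\left[\frac{(Dv+D\vt)f+vDf+vD'f}{\Delta}\right]_{z'=\zt}.
\]
Substitute $v=\vt-\Delta$ in the last term.
\end{proof}

\subsection{The residue calculation}

Fix $m\ge1$, and assume in this subsection that Theorem~\ref{thm:main} holds at all levels below $m$. For $k<m$ the functions $M_k$ are then rational, and they are holomorphic when their arguments are distinct points of $\Sigma$. By analytic continuation, \eqref{eq:linear} holds for these $M_k$ at all such points. For $k\le m$ define
\[
\Theta_k(z;Z)=M_{k-1}(z,\zt,Z)/\Delta .
\]
For $k<m$, the expansions \eqref{eq:expand} give
\begin{equation}
\label{eq:N}
\begin{aligned}
N_k(z;Z)&:=M_k(z,Z)-\Theta_k(z;Z)\\
&\phantom{:}=\sum_{g,\,I}\left[w_g(z,I)-\frac{Q_g(z,\zt;I)}{\Delta}\right]M_{k-2g+1-|I|}(Z\setminus I)\equiv0 .
\end{aligned}
\end{equation}
Indeed, every bracket that occurs is $\equiv0$. At positive level this is Lemma~\ref{lem:kernel} together with our assumption. At level $0$ we have $Q_g=0$, and $\omega_{0,2}$ is holomorphic at $z=p$.

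We now show that $\Theta_m$ solves the equation for $M_m$, up to $\equiv$.

\begin{prop}
\label{prop:key}
For every finite set $Z$ of variables,
\[
(m+L+L_Z)\,\Theta_m(z;Z)\equiv\sum_{a\in\{z\}\cup Z}R_aM_{m-1}(\zeta,z,Z).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:conjugate} to $f=M_{m-1}(z,z',Z)$. Then use \eqref{eq:linear} for $M_{m-1}$ at the points $z,\zt,Z$, and rewrite $D'f$ by \eqref{eq:R}:
\begin{align*}
(m+L+L_Z)\,\Theta_m(z;Z)
&=\left[\frac{(m-1+L+L'+L_Z)f}{\Delta}-D'f\right]_{z'=\zt}\\
&=\sum_{a\in\{z,\zt\}\cup Z}R_a\Theta_{m-1}(z;\zeta,Z)-R_{\zt}M_{m-1}(\zeta,z,Z).
\end{align*}
So the right-hand side of the proposition minus its left-hand side equals
\begin{equation}
\label{eq:defect}
\sum_{a\in\{z,\zt\}\cup Z}R_aN_{m-1}(z;\zeta,Z).
\end{equation}
For $a\in Z$, the operator $R_a$ is an integral over a circle independent of $z$. These terms are therefore $\equiv0$ by \eqref{eq:N}.

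Since $u(z)=u(\zt)$, the two remaining terms are residues of the \emph{same} form
\[
\eta(\zeta)=\frac{N_{m-1}(z;\zeta,Z)\,du(\zeta)}{\big(u(\zeta)-u(z)\big)^2}.
\]
Choose a small closed disc $U$ around $p$, disjoint from $Z$, on which $u$ is a double cover branched only at $p$. For $z\ne p$ near $p$, the poles of $\eta$ in $U$ lie among $z$, $\zt$ and $p$. Thus
\[
(R_z+R_{\zt})N_{m-1}(z;\zeta,Z)=\frac1{2\pi i}\oint_{\partial U}\eta-\Res_{\zeta=p}\eta .
\]
The integral is $\equiv0$ by \eqref{eq:N}, because its contour is independent of $z$ and its denominator does not vanish for $z$ near $p$.

It remains to show that the residue at $p$ is zero. Fix $z\neq p$ and recall that
\[
N_{m-1}(z;\zeta,Z)=M_{m-1}(\zeta,z,Z)-M_{m-2}(\zeta,z,\zt,Z)/\Delta(z).
\]
Apply \eqref{eq:N} to both terms, now with $\zeta$ as the distinguished variable. This is allowed because $z$, $\zt$ and the elements of $Z$ are distinct points of $\Sigma$. Each $\Theta_k(\zeta;\,\cdot\,)$ is odd in $\zeta$, so near $\zeta=p$ the numerator of $\eta$ is an odd form plus a holomorphic form. The denominator is even and nonzero at $\zeta=p$. Hence $\Res_{\zeta=p}\eta=0$, and \eqref{eq:defect} is $\equiv0$.
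\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:proof}

The formulas \eqref{eq:unstable} were proved in Proposition~\ref{prop:connected}. We use induction on the level $m=2g-2+n\ge1$ and, for fixed $m$, on $n$. Write $z=z_1$ and $Z=\{z_2,\dots,z_n\}$, and let $w^*$ be as in Lemma~\ref{lem:kernel}. We must show that $w^*=w_{g,n}$.

The form $(w^*-w_{g,n})\,du_1\cdots du_n$ is holomorphic on a small polydisc $|z_i|<\varepsilon$. By Lemma~\ref{lem:L}(b), it is enough to prove that
\begin{equation}
\label{eq:E0}
E=(m+L+L_Z)(w^*-w_{g,n})
\end{equation}
is zero.

Let $M^*$ be obtained from $M_m(z,Z)$ by replacing its one-block term $w_{g,n}$ with $w^*$. All other terms involve only factors of level at most $m$ with fewer than $n$ variables, and the theorem is known for these. So $M^*$ is rational. The expansion in \eqref{eq:N} applies to $M^*-\Theta_m$, with $w^*$ in the bracket for $I=Z$, and Lemma~\ref{lem:kernel} gives
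\begin{equation}
\label{eq:Mstar}
M^*\equiv\Theta_m(z;Z).
\end{equation}
Since $w^*-w_{g,n}=M^*-M_m(z,Z)$, Propositions~\ref{prop:connected} and~\ref{prop:linear} give two more expressions for $E$:
\begin{align}
\label{eq:E1}
E&=(m+L+L_Z)\,w^*-\frac12\sum_{i=1}^nD_i\Big[Q_g\big(z_i,z_i;z_{[\hat i]}\big)\Big]\\
\label{eq:E2}
&=(m+L+L_Z)\,M^*-\sum_{a\in\{z\}\cup Z}R_aM_{m-1}(\zeta,z,Z).
\end{align}
By \eqref{eq:E1} and \eqref{eq:diag}, $E$ is rational. By analytic continuation, \eqref{eq:E2} holds at all distinct points of $\Sigma$.

Fix distinct $z_2,\dots,z_n$ with $0<|z_i|<\varepsilon$. We check that the rational $1$-form $E\,du(z)$ has no pole on $\bP^1$.
\begin{enumerate}
\item On the disc $|z|<\varepsilon$, which contains $Z$, it is holomorphic by \eqref{eq:E0} and Lemma~\ref{lem:L}(a).
\item At each $p_j$ it is holomorphic by \eqref{eq:E2}, \eqref{eq:Mstar} and Proposition~\ref{prop:key}.
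\item At any other point $q$, including $\infty$, each term of \eqref{eq:E1} gives a holomorphic form. For the term with $w^*$ this follows from Lemmas~\ref{lem:kernel} and~\ref{lem:L}(a). For $i\ge2$, the variable $z$ occurs exactly once in each summand of $Q_g$, and the factor containing it, multiplied by $du$, is holomorphic at $q$. For $i=1$ we get the differential of $-\frac12Q_g(z,z;Z)$. This function is holomorphic at $q$, because the differentials of lower level are holomorphic there and $du$ does not vanish there. When $(g,n)=(1,1)$ we use \eqref{eq:diag} instead.
\end{enumerate}
A holomorphic $1$-form on $\bP^1$ is zero. Hence $E=0$, which completes the induction. \qed

\begin{rem}
\label{rem:convention}
Suppose that $d_1d_2F_{0,2}$ replaces $\omega_{0,2}$ in the kernel and in the products in \eqref{eq:EO}, as in \cite{BHLM}. The kernel is unchanged, since $x(\zt)=x(z)$. The function $Q_g(z,\zt;Z)$ changes by multiples of
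\[
b(z,z_i)\big[w_g(z,Z\setminus\{z_i\})+w_g(\zt,Z\setminus\{z_i\})\big]
\]
and, for $(g,n)=(0,3)$, of $b(z,z_2)\,b(z,z_3)$. By Lemma~\ref{lem:kernel} and \eqref{eq:unstable}, these even functions have at most a simple pole at $p$, so they are holomorphic. They do not affect the principal part of $\theta$. In either form the two initial cases have their usual meaning: for $(1,1)$ the bracket is $\omega_{0,2}(z,\zt)$, and for $(0,3)$ each of the two products is counted once.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:poly}}

Let $V$ be the space of admissible $1$-forms $\alpha$ such that $\alpha+s_j^*\alpha$ is holomorphic at $p_j$ for every $j$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:kernel} and symmetry, $\omega_{g,n}\in V^{\otimes n}$. The poles of a form in $V$ have even order. So the subspace $V_N$ of forms with poles of order at most $2N$ has dimension at most $rN$.

For $1\le i\le N$ and $1\le k\le r$, the function $D^iz^k$ has poles only at the $p_j$, of order at most $2i-1$. Moreover $z^k+\zt^k$ is a holomorphic function of $u$ near $p_j$. Hence $d(D^iz^k)\in V_N$. Lagrange inversion gives
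\[
D^iz^k=c_k\sum_{\substack{\mu\ge1\\ r\mid\mu-k}}\mu^{i-1}\,\frac{\mu^{\lfloor\mu/r\rfloor}}{\lfloor\mu/r\rfloor!}\,x^\mu,
\]
with $c_k=k$ for $k<r$ and $c_r=1$. These $rN$ series are linearly independent and have no constant term, so their differentials form a basis of $V_N$. Thus $F_{g,n}$ is a finite linear combination of products of such series, and the corollary follows by comparing coefficients. \qed

\begin{thebibliography}{99}

\bibitem{ABDKS1}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
\emph{Log topological recursion through the prism of $x-y$ swap}, arXiv:2312.16950.

\bibitem{ABDKS2}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
\emph{Symplectic duality via log topological recursion}, arXiv:2405.10720.

\bibitem{ACEH}
A.~Alexandrov, G.~Chapuy, B.~Eynard and J.~Harnad,
\emph{Weighted Hurwitz numbers and topological recursion}, arXiv:1806.09738.

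\bibitem{BDKLM}
G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski and E.~Moskovsky,
\emph{Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, arXiv:2002.00900.

\bibitem{BEO}
G.~Borot, B.~Eynard and N.~Orantin,
\emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. \textbf{9} (2015).

\bibitem{BKLPS}
G.~Borot, R.~Kramer, D.~Lewa\'nski, A.~Popolitov and S.~Shadrin,
\emph{Special cases of the orbifold version of Zvonkine's $r$-ELSV formula}, arXiv:1705.10811.

\bibitem{BS}
G.~Borot and S.~Shadrin,
\emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017).

\bibitem{BHLM}
V.~Bouchard, D.~Hern\'andez Serrano, X.~Liu and M.~Mulase,
\emph{Mirror symmetry for orbifold Hurwitz numbers}, J. Differential Geom. \textbf{98} (2014), no.~3; arXiv:1301.4871. Theorem numbers refer to the arXiv version.

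\bibitem{BM}
V.~Bouchard and M.~Mari\~no,
\emph{Hurwitz numbers, matrix models and enumerative geometry}, Proc. Sympos. Pure Math. \textbf{78} (2008).

\bibitem{BDKS}
B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin,
\emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, arXiv:2012.14723.

\bibitem{CDO}
N.~K.~Chidambaram, M.~Do\l\c{e}ga and K.~Osuga,
\emph{$b$-Hurwitz numbers from Whittaker vectors for $\mathcal W$-algebras}, arXiv:2401.12814.

\bibitem{DK}
N.~Do and M.~Karev,
\emph{Towards the topological recursion for double Hurwitz numbers}, arXiv:1811.05107.

\bibitem{DLN}
N.~Do, O.~Leigh and P.~Norbury,
\emph{Orbifold Hurwitz numbers and Eynard--Orantin invariants}, arXiv:1212.6850.

\bibitem{DKOSS}
P.~Dunin-Barkowski, M.~Kazarian, N.~Orantin, S.~Shadrin and L.~Spitz,
\emph{Polynomiality of Hurwitz numbers, Bouchard--Mari\~no conjecture, and a new proof of the ELSV formula}, arXiv:1307.4729.

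\bibitem{DKPS}
P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov and S.~Shadrin,
\emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, arXiv:1905.04524.

\bibitem{DLPS}
P.~Dunin-Barkowski, D.~Lewa\'nski, A.~Popolitov and S.~Shadrin,
\emph{Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson--Pandharipande--Tseng formula}, arXiv:1504.07440.

\bibitem{ELSV}
T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. \textbf{146} (2001).

\bibitem{EMS}
B.~Eynard, M.~Mulase and B.~Safnuk,
\emph{The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz numbers}, arXiv:0907.5224.

\bibitem{EO}
B.~Eynard and N.~Orantin,
\emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007).

\bibitem{GJ}
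I.~P.~Goulden and D.~M.~Jackson,
\emph{Transitive factorisations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. \textbf{125} (1997).

\bibitem{JPT}
P.~Johnson, R.~Pandharipande and H.-H.~Tseng,
\emph{Abelian Hurwitz--Hodge integrals}, Michigan Math. J. \textbf{60} (2011).

\bibitem{KLS}
R.~Kramer, D.~Lewa\'nski and S.~Shadrin,
\emph{Quasi-polynomiality of monotone orbifold Hurwitz numbers and Grothendieck's dessins d'enfants}, Doc. Math. \textbf{24} (2019).

\bibitem{MZ}
M.~Mulase and N.~Zhang,
\emph{Polynomial recursion formula for linear Hodge integrals}, arXiv:0908.2267.

\end{thebibliography}

\end{document}
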